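\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{THM}{Theorem}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Cb}{\overline{C}}
\newcommand{\et}{\text{\rm\'et}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\Sq}{\mathrm{Sq}}
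\newcommand{\gr}{\mathrm{gr}}
\newcommand{\hot}{\mathbin{\hat\otimes}}

\title{Unstable modules over the motivic Steenrod algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Powell's description of unstable modules as comodules is extended to mod
$\ell$ motivic cohomology, for every prime $\ell$ and every field containing
a primitive $\ell^2$th root of unity. The main step is to determine, in each
bidegree, the stable operations which vanish on the cohomology of all motivic
spaces. The classical excess condition fails: an operation whose excess
exceeds the degree can be non-zero, and the exact power of the Bott element
which kills it is computed. As a result, the bialgebra has to be replaced by a
two-term differential graded coalgebra. Inverting the Bott element gives back
the classical theorem.
\end{abstract}

\maketitle

\section{Introduction}

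Let $\ell$ be a prime and write $\F=\F_\ell$. The mod $\ell$ cohomology of a
topological space is an unstable module over the Steenrod algebra. The
instability condition is optimal: a stable operation vanishes on all classes
of degree $p$ precisely when its excess is greater than $p$. Powell
\cite[Theorem 1]{P} showed that the category $\cU$ of unstable modules is the
category of comodules, for a completed tensor product, over a bialgebra
$\widetilde{\cA}^*$. In \cite[Section 9]{P} he proposed a motivic version at
the prime two, whose objects again satisfy the classical excess condition.

This paper determines the instability condition of motivic cohomology in every
bidegree and extends Powell's theorem to it. Let $k$ be a field of
characteristic different from $\ell$ which contains a primitive $\ell^2$th
root of unity. Write $\M$ for its mod $\ell$ motivic cohomology,
$\tau\in\M^{0,1}$ for the Bott element and $\cA$ for the motivic Steenrod
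algebra. Let $I_{p,q}\subset\cA$ consist of the operations which vanish on
$H^{p,q}(X)$ for every pointed motivic space $X$. An $\cA$--module $M$ is
called \emph{unstable} if $I_{p,q}M^{p,q}=0$ for all $p,q$, and $\cU_k$ denotes
the category of such modules. The same recipe in topology produces $\cU$.

\begin{THM}\label{T1}
The category $\cU_k$ is equivalent to the category of right comodules,
concentrated in differential degree zero, over an explicit differential graded
coalgebra $\cE=(\cE^0\to\cE^1)$ which is free over $\M$. The cohomology
$H^0(\cE)$ is a bialgebra and $H^1(\cE)$ is a non-zero $\tau$--power torsion
module.

For $k$ algebraically closed, setting $\tau=1$ and forgetting weights turns
$H^0(\cE)$ into $\widetilde{\cA}^*$, and the quotient of $\cU_k$ by the
$\tau$--power torsion modules is $\cU$.
\end{THM}

The substance of Theorem \ref{T1} is the calculation of $I_{p,q}$. The algebra
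$\cA$ has the Milnor basis $\{\omega^*\}$ over $\M$, dual to the monomials
$\omega=\prod_{i\ge0}\tau_i^{\epsilon_i}\prod_{i\ge1}\xi_i^{r_i}$ with
$\epsilon_i\in\{0,1\}$. Put
\[
e(\omega)=\sum_{i\ge0}\epsilon_i+2\sum_{i\ge1}r_i,\qquad
h(\omega)=\sum_{i\ge1}(\epsilon_i+r_i).
\]
The first number is the classical excess; the second does not count $\tau_0$.

\begin{THM}\label{T2}
Let $p,q$ be integers with $q\ge0$. An operation $\sum a_\omega\omega^*$, with
$a_\omega\in\M$, lies in $I_{p,q}$ if and only if
\begin{enumerate}
\item $a_\omega=0$ whenever $e(\omega)\le p$;
\item $a_\omega$ is divisible by $\tau^{v_{p,q}(\omega)}$ whenever
$e(\omega)>p$, where
\[
v_{p,q}(\omega)=\max\{0,\ \ell\min(p,q)-q-(\ell-1)h(\omega)\}.
\]
\end{enumerate}
\end{THM}

For example, at the prime two, $\Sq^3$ is non-zero on $H^{2,2}$ and $\Sq^4$ is
non-zero on $H^{3,3}$. For $q<j<2q$, the least power of $\tau$ which kills
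$\Sq^j$ on $H^{q,q}$ is $\tau^{q-\lfloor j/2\rfloor}$.

\begin{COR}\label{C3}
For $p,q\ge0$, some operation of excess greater than $p$ is non-zero on
$H^{p,q}$ if and only if
\[
\lceil p/2\rceil<q<p+(\ell-1)\lfloor p/2\rfloor .
\]
In this range the mod $\ell$ motive of the Eilenberg--Mac\,Lane space
representing $H^{p,q}$ is not a direct sum of Tate motives.
\end{COR}

The term $\cE^1$ cannot be avoided by a better choice of bialgebra. Let $\cG$
be the bialgebra whose comodules are all the $\cA$--modules of non-negative
weight.

\begin{PROP}\label{P4}
The category $\cU_k$ is not closed under the tensor product over $\M$. Hence no
morphism of bialgebras $\mathcal C\to\cG$ identifies the
$\mathcal C$--comodules with $\cU_k$.
\end{PROP}

The tensor structure does survive on a subcategory which contains the
cohomology of all smooth schemes (Proposition \ref{prop:tensor}).

The main difficulty in Theorem \ref{T2} is to show that operations do not
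vanish, since the classes concerned are invisible in \'etale cohomology. They
are detected on iterated loop spaces of $\Gm^{\wedge d}\wedge Z$. The key
fact is that, modulo $\tau^{(\ell-1)d}$, the diagonal of $\Gm^{\wedge d}$
behaves like that of an arbitrarily high simplicial suspension.

Two questions are not settled here. The first concerns fields without
$\ell^2$th roots of unity, for which Theorem \ref{T2} is false in general; see
Section \ref{ss:fields}, which also gives a consequence valid over every
field. The second is which further operations vanish if $X$ is required to be
a smooth scheme.

\subsection{Related results}

At the prime two, the comodule description of $\cU$ goes back to Bisson and
Joyal \cite{BiJ}. Voevodsky \cite[Lemma 9.9]{V1} proved that $P^n$ vanishes on
$H^{p,q}$ if $n\ge q$ and $n>p-q$. Brosnan and Joshua \cite{BrJ} compared his
operations with the simplicial operations coming from the
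$E_\infty$--structure; see also Guillou and Weibel \cite{GW}. Proposition
\ref{prop:basic} is a form of their comparison and is not new.

Voevodsky \cite{V2} expressed the motives of Eilenberg--Mac\,Lane spaces in
terms of symmetric powers for $p\ge q$ and showed that they split into Tate
motives for $p\ge2q$. Hoyois, Kelly and {\O}stv{\ae}r \cite{HKO} extended the
splitting to positive characteristic. Guillou and Weibel classified all
operations on $H^{p,1}$ and on $H^{1,q}$. The splitting and these
classifications concern bidegrees outside the range of Corollary \ref{C3},
where no earlier determination of $I_{p,q}$ is known to the author.

Bachmann and Hopkins \cite{BH} treat the Eilenberg--Mac\,Lane spaces of
bidegree $(2n,n)$ at the characteristic, and report a related description of
homology modulo $\tau$ in characteristic zero. They also construct a motivic
Eilenberg--Moore spectral sequence. The version proved in the appendix is
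modelled on Dwyer's convergence argument \cite{D} and on Mandell's treatment
of cochain algebras \cite{Man}. Bott torsion in the power operations on the
homotopy of normed algebras is studied in \cite{BBDO}.

\subsection{Organization of the paper}

The first part, Section \ref{s:ops}, fixes notation and states the results used
from the literature. The second part proves Theorem \ref{T2}. Section
\ref{s:vanish} establishes the relations, Section \ref{s:desusp} proves a
desuspension theorem, and Section \ref{s:sharp} uses it to show that there are
no others. In the third part, Section \ref{s:comod} constructs $\cE$ and proves
Theorem \ref{T1}, and Section \ref{s:further} considers tensor products and
other fields. The appendix contains the required facts on loop spaces.

\part{Basic structure}

\section{Motivic cochains and operations}\label{s:ops}

Except in Section \ref{ss:fields}, the field $k$ is as in the introduction. A
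primitive $\ell^2$th root of unity is fixed and used to trivialize
$\mu_{\ell^2}$ and $\mu_\ell$. Koszul signs refer to the first degree and are
written $\pm$.

\subsection{Cochain algebras}

A \emph{space} is a pointed presheaf of $\infty$--groupoids on smooth
$k$--schemes. Smash products, loop spaces and connectivity are understood
sectionwise, and the cohomology of a space is reduced. Motivic cohomology
inverts motivic equivalences, so $I_{p,q}$ can be defined using spaces in this
sense.

Let $\alpha$ be the morphism from the \'etale to the Nisnevich site. The norm
residue theorem \cite{V3} identifies the motivic complex $\F(q)$ with the
truncation of $R\alpha_*\F$ to degrees at most $q$, compatibly with products
(see \cite[Section 4]{GW}). Multiplication by $\tau$ is the map from one
truncation to the next. In particular, $\M=(K^M_*(k)/\ell)[\tau]$, the group
$H^{p,q}(X)$ vanishes if $p<0$ or $q<0$, and
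\begin{equation}\label{eq:BL}
\tau\colon H^{p,q}(X)\xrightarrow{\ \cong\ }H^{p,q+1}(X)\qquad(p\le q).
\end{equation}
The colimit along $\tau$ is $H^p_\et(X)$. The map to this colimit is called
\emph{realization}.

Truncation is lax symmetric monoidal, so $\bigoplus_{q\ge0}\F(q)$ is a sheaf of
weight-graded $E_\infty$--algebras. Write $C(X)$ for its derived sections over
$X$, and $R$ for those over $\mathrm{Spec}\,k$. The augmentation ideal $\Cb(X)$
of $C(X)$ has cohomology $H^{*,*}(X)$.

An \emph{algebra} will mean a non-unital $E_\infty$--$R$--algebra in
non-negative weights. Algebras are equivalent to augmented unital algebras
\cite[Section 5.4.4]{HA}. Limits of algebras are computed on underlying
modules, so the loop object $\Omega D$ has underlying module $D[-1]$.

\begin{defn}
A space $X$ is \emph{K\"unneth} if
$\Cb(X)\otimes_R\Cb(Y)\to\Cb(X\wedge Y)$ is an equivalence for every space $Y$.
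\end{defn}

Smash products of K\"unneth spaces are K\"unneth. The following spaces are
K\"unneth, with free cohomology over $\M$:
\begin{enumerate}
\item finite complexes, viewed as constant presheaves, and $\Gm$;
\item the nerve $B\Gm$, which is connected and is motivically equivalent to
$\mathbb P^\infty$; a basis is $x^i$ for $i\ge1$, where $x\in H^{2,1}$;
\item the \'etale classifying space $B\mu_\ell$; a basis is $x^{i+1},yx^i$ for
$i\ge0$, where $y\in H^{1,1}$ and $x=\beta y$ \cite[Theorem 6.10]{V1}.
\end{enumerate}
No completion is needed, since only finitely many powers of $x$ contribute to a
given weight.

Let $K(p,q)$ represent $H^{p,q}$, with fundamental class $\iota$. The following
result is due to Voevodsky \cite{V2} and to Hoyois, Kelly and {\O}stv{\ae}r
\cite[Section 3.2]{HKO}.

\begin{thm}\label{thm:split}
For $p\ge2q\ge0$, the mod $\ell$ motive of $K(p,q)$ is a direct sum of Tate
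motives. In particular, realization is injective on its cohomology.
\end{thm}

\subsection{The motivic Steenrod algebra}

The facts in this subsection are taken from \cite[Sections 12--13]{V1} and
\cite{HKO}. The hypothesis on $k$ gives $\beta\tau=0$. The operations
$\omega^*$ are then $\M$--linear, and the dual of $\cA$ is the
graded-commutative Hopf algebra
\[
\cA_*=\M[\tau_0,\tau_1,\dots;\xi_1,\xi_2,\dots]/(\tau_i^2-c\,\xi_{i+1}),
\]
where $c=\tau$ for $\ell=2$ and $c=0$ otherwise. With $\xi_0=1$, the coproduct
is
\begin{equation}\label{eq:coprod}
\Delta\xi_n=\sum_i\xi_{n-i}^{\ell^i}\otimes\xi_i,\qquad
\Delta\tau_n=\tau_n\otimes1+\sum_i\xi_{n-i}^{\ell^i}\otimes\tau_i.
\end{equation}

\begin{nota}
The bidegree of $\omega^*$ is written $(|\omega|,w(\omega))$. It is additive in
the factors of $\omega$, with value $(2\ell^i-1,\ell^i-1)$ on $\tau_i$ and
$(2\ell^i-2,\ell^i-1)$ on $\xi_i$. Put $\theta=\tau^{\ell-1}$. For $\ell=2$,
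the symbol $\beta^\epsilon P^n$ means $\Sq^{2n+\epsilon}$.
\end{nota}

One has $(\tau_0^\epsilon\xi_1^n)^*=\pm\beta^\epsilon P^n$. The total operation
$\lambda(z)=\sum_\omega\pm\,\omega^*z\otimes\omega$ is multiplicative, and
\begin{equation}\label{eq:coact}
\lambda(x)=\sum_{i\ge0}x^{\ell^i}\otimes\xi_i,\qquad
\lambda(y)=y\otimes1+\sum_{i\ge0}x^{\ell^i}\otimes\tau_i.
\end{equation}

All $\cA$--modules are bigraded and concentrated in non-negative weights. The
$I_{p,q}$ form an ideal: if $\phi\in I_{p,q}$ and $\chi\in\cA$ has bidegree
$(i,j)$, then $\chi\phi\in I_{p,q}$ and $\phi\chi\in I_{p-i,q-j}$. The module
\[
F(p,q)=\cA\iota\subset H^{*,*}(K(p,q))
\]
is a shift of $\cA/I_{p,q}$ and represents $M\mapsto M^{p,q}$ on $\cU_k$. Thus
$\cU_k$ is the smallest full subcategory of $\cA$--modules which contains the
cohomology of all spaces and is closed under submodules, quotients and direct
sums.

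\subsection{Comparison with classical operations}

The specialization $\tau=1$ associates to $\omega$ an element $\omega^*_\tp$ of
the classical Milnor basis; for $\ell=2$ it is
$\Sq(2r_1+\epsilon_0,2r_2+\epsilon_1,\dots)$. Classical operations act on
\'etale cohomology with coefficients in $\F$.

\begin{lem}\label{lem:real}
Realization carries $\omega^*$ to $\omega^*_\tp$.
\end{lem}

\begin{proof}
Since $\omega^*$ commutes with $\tau$, it induces an operation on $H^*_\et$
which commutes with suspension. The functor $H^p_\et$ is represented by the
\'etale sheafification of the constant presheaf $K(\F,p)$, so this operation is
an $H^*_\et(k)$--linear combination of classical operations
\cite[Section 3]{GW}. Such a combination is determined by its values on products
of the classes $x,y$ on powers of $B\mu_\ell$. As $\mu_{\ell^2}$ is trivial,
$x$ realizes to the classical Bockstein of $y$. Hence both operations are given
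on these products by \eqref{eq:coact}.
\end{proof}

The $E_\infty$--structure on $\Cb(X)$ provides the \emph{simplicial operations}
\[
\mathsf P^{\epsilon,n}\colon H^{p,q}(X)\to H^{p+2n(\ell-1)+\epsilon,\ \ell q}(X),
\qquad\epsilon\in\{0,1\},\ n\in\mathbb Z;
\]
see \cite{May} and \cite[Section 4]{GW}. They commute with simplicial
suspension up to sign and vanish when $2n+\epsilon>p$. They realize to the
classical $\beta^\epsilon P^n$, which is zero for $n<0$.

\part{The instability relations}

\section{Operations which vanish}\label{s:vanish}

This section proves that the operations listed in Theorem \ref{T2} vanish when
$p\ge q$. The relations are first obtained for $\beta^\epsilon P^n$ and then
transported to the Milnor basis.

\subsection{Reduced powers}

\begin{prop}\label{prop:basic}
For $n,q\ge0$ and $2n+\epsilon>p$, the operation
$\theta^{\max(0,q-n)}\beta^\epsilon P^n$ vanishes on $H^{p,q}$.
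\end{prop}

\begin{proof}
Put $p'=\max(p,2q)$. On the fundamental class of $K(p',q)$,
\[
\theta^{\max(0,q-n)}\beta^\epsilon P^n\iota
=\theta^{\max(0,n-q)}\,\mathsf P^{\epsilon,n}\iota.
\]
Indeed, the two sides have the same bidegree and, by Lemma \ref{lem:real}, the
same realization, so Theorem \ref{thm:split} applies. The identity therefore
holds on the $(p'-p)$--fold suspension of any class $z\in H^{p,q}(X)$, and
hence on $z$ up to sign. The right hand side vanishes on $z$.
\end{proof}

\subsection{The Milnor basis}

\begin{lem}\label{lem:triang}
For each monomial $\omega$ there are an integer $n\ge0$ and a monomial $\nu$
such that
\[
2n+\epsilon_0-|\nu|=e(\omega),\qquad n-w(\nu)=h(\omega),
\]
and $\beta^{\epsilon_0}P^n\circ\nu^*=\pm\omega^*+\sum c_{\omega'}\omega'^*$.
Here $c_{\omega'}\in\F[\tau]$, and the sum is over monomials with
$|\omega'|=|\omega|$, $e(\omega')>e(\omega)$ and $h(\omega')\ge h(\omega)$.
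\end{lem}

\begin{proof}
Reduce the left factor in \eqref{eq:coprod} modulo the ideal generated by
$\tau_{\ge1}$ and $\xi_{\ge2}$. For $i\ge1$ this gives
\[
\xi_i\mapsto1\otimes\xi_i+\xi_1^{\ell^{i-1}}\otimes\xi_{i-1},\qquad
\tau_i\mapsto1\otimes\tau_i+\xi_1^{\ell^{i-1}}\otimes\tau_{i-1},\qquad
\tau_0\mapsto1\otimes\tau_0+\tau_0\otimes1 .
\]
Assign to a tensor $\tau_0^\epsilon\xi_1^n\otimes\nu$ the numbers
$e=2n+\epsilon-|\nu|$ and $h=n-w(\nu)$. In each of the three formulas, the
second term has the same $e$ and $h$ as the generator, while the first has
$e<0$ and $h\le0$. Both numbers are additive under products, with one
exception. For $\ell=2$, replacing $\tau_i^2$ by $\tau\xi_{i+1}$ in the right
factor preserves $e$ and lowers $h$.

Consequently every term in the image of a monomial $\omega'$ has
$e\le e(\omega')$ and $h\le h(\omega')$. Equality for $e$ holds only for the
product of the second terms. For $\omega$, this product is
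$\pm\tau_0^{\epsilon_0}\xi_1^n\otimes\nu$, where
\[
n=\sum_{i\ge1}\ell^{i-1}(\epsilon_i+r_i),\qquad
\nu=\prod_{i\ge1}\tau_{i-1}^{\epsilon_i}\xi_{i-1}^{r_i},
\]
and it determines $\omega$. The result follows, because the coefficient of
$\omega'^*$ in $\beta^{\epsilon_0}P^n\circ\nu^*$ is, up to sign, the
coefficient of this tensor in the image of $\omega'$.
\end{proof}

\begin{prop}\label{prop:upper}
For $q\ge0$ and $e(\omega)>p$, the operation
$\theta^{\max(0,q-h(\omega))}\omega^*$ vanishes on $H^{p,q}$.
\end{prop}

\begin{proof}
There are finitely many monomials with given $|\omega|$; argue by descending
induction on their excess. Let $z\in H^{p,q}(X)$ and take $n,\nu$ as in Lemma
\ref{lem:triang}. The class $\nu^*z$ has degree $p+|\nu|<2n+\epsilon_0$ and
weight $q+w(\nu)=n+q-h(\omega)$. By Proposition \ref{prop:basic}, the element
$\theta^{\max(0,q-h(\omega))}$ kills $\beta^{\epsilon_0}P^n\nu^*z$. It kills
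each $\omega'^*z$ by induction, since $h(\omega')\ge h(\omega)$. Hence it kills
$\omega^*z$.
\end{proof}

\section{Desuspension modulo the Bott element}\label{s:desusp}

The aim of this section is Theorem \ref{thm:desusp}, which provides cohomology
classes that survive many loopings.

\subsection{The cochain algebra of a motivic sphere}

\begin{nota}
For $d\ge1$, choose $\delta\in\{0,1\}$ so that $\delta+d$ is odd, and put
$S_d=S^\delta\wedge\Gm^{\wedge d}$. The $R$--module $\Cb(S_d)$ is free on a
class $u$ of bidegree $(\delta+d,d)$. The cofibre of multiplication by
$\theta^d$ on a module $L$ is written $L/\theta^d$.
\end{nota}

\begin{prop}\label{prop:sphere}
For every $a\ge0$ there are an algebra $D$ and a morphism of algebras
$\Cb(S_d)\to\Omega^aD$ whose underlying map of modules is the projection
$\Cb(S_d)\to\Cb(S_d)/\theta^d$.
\end{prop}

\begin{proof}
Let $k_0\subset k$ be the subfield generated by $\mu_{\ell^2}$. The algebra
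$\Cb(S_d)$ is obtained from its counterpart over $k_0$ by extension of scalars,
since both are free on $u$. Extension of scalars commutes with $\Omega^a$ and
with cofibres, so it may be assumed that $k=k_0$. This is a finite field or a
totally imaginary number field, hence has $\ell$--cohomological dimension at
most two \cite[II.4.4]{Se}.

Write $B$ for the algebra $\Cb(S_d)$, $L$ for its underlying module, and
$\pi\colon L\to N=L/\theta^d$ for the projection. Since $K^M_i(k)/\ell=0$ for
$i>2$, the module $N$ is concentrated in weights at most
\[
W=d+\bigl((\ell-1)d-1\bigr)+2=\ell d+1 .
\]
Give $N$ the trivial square-zero algebra structure \cite[Section 7.3.4]{HA}. It
is then the $a$--fold loop object of the trivial algebra $N[a]$. So it suffices
to lift $\pi$ to a morphism of algebras $B\to N$.

\emph{Step 1: a presentation of $B$ in weights at most $W$.}
The free algebra on $L$ is $T(L)=\bigoplus_{n\ge1}D_nL$, where
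$D_nL=(L^{\otimes n})_{h\Sigma_n}$. As $u$ has odd degree, $D_nL$ is a free
$R$--module on a shift of $H_*(\Sigma_n;\mathrm{sgn})$, placed in weight $nd$.
Thus $D_nL=0$ for $1<n<\ell$. Moreover, the map
$L\otimes D_\ell L\to D_{\ell+1}L$ is an equivalence, because $\Sigma_\ell$ and
$\Sigma_{\ell+1}$ share a Sylow subgroup of order $\ell$ and its normalizer.

Put $V=D_\ell L$ and let $m\colon V\to L$ be the structure map of $B$. The map
\[
f=(-m,\mathrm{id})\colon V\to L\oplus D_\ell L\subset T(L)
\]
has null composite with $T(L)\to B$. Let $B'$ be the pushout of algebras
$0\leftarrow T(V)\to T(L)$ defined by $f$. There is an induced morphism
$B'\to B$.

Give $L$ filtration $1$ and $V$ filtration $\ell$. Then $B'$ acquires an
exhaustive increasing filtration, whose associated graded is the pushout
defined by the inclusion $V\subset T(L)$ in place of $f$. The piece $\gr_nB'$
is concentrated in weights at least $nd$. For $n<2\ell$, the bar construction
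identifies it with the cofibre of
\[
V\otimes D_{n-\ell}L\to D_nL,
\]
where $D_0L=R$ and $D_jL=0$ for $j<0$. Hence $\gr_1B'=L$ and $\gr_nB'=0$ for
$2\le n\le\ell+1$. For $n\ge\ell+2$ one has $nd>W$. It follows that $L\to B'$
is an equivalence in weights at most $W$, and therefore so is $B'\to B$.

\emph{Step 2: the obstruction.}
Truncation to weights at most $W$ is a symmetric monoidal localization of the
category of $R$--modules in non-negative weights, and $N$ is local. So
morphisms of algebras $B\to N$ are the same as morphisms $B'\to N$. The
morphism $T(L)\to N$ induced by $\pi$ is null on $D_\ell L$, as $N$ is trivial.
It therefore extends over $B'$ provided that $\pi m\colon V\to N$ is null.

The module $V$ is free, and the images under $m$ of its generators are, up to
units, the classes $\mathsf P^{\epsilon,n}u$ \cite{May}. These have weight
$\ell d$. Since $u$ is a suspension of the unit, $\omega^*u=0$ for
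$\omega\ne1$. By Lemma \ref{lem:real}, the realization of
$\mathsf P^{\epsilon,n}u$ is thus zero for $(\epsilon,n)\ne(0,0)$, and it equals
that of $u$ for $(\epsilon,n)=(0,0)$. Realization is injective on
$H^{*,*}(S_d)$, so each of these classes is $0$ or $\theta^du$. Hence $\pi m$ is
null.
\end{proof}

\subsection{The desuspension theorem}

Let $\sigma^a\colon H^{p,q}(X)\to H^{p-a,q}(\Omega^aX)$ be the map induced by
the counit $\Sigma^a\Omega^aX\to X$. Up to sign, it commutes with the action of
$\cA$.

\begin{thm}\label{thm:desusp}
Let $d,a\ge1$ and let $Z$ be a K\"unneth space such that $S^\delta\wedge Z$ is
$(a-1)$--connected. For $X=S_d\wedge Z$, the kernel of $\sigma^a$ is contained
in $\theta^dH^{*,*}(X)$.
\end{thm}

\begin{proof}
Tensor the morphism of Proposition \ref{prop:sphere} with the algebra $\Cb(Z)$.
This operation preserves finite limits, so the result is a morphism of algebras
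\[
\Cb(X)\simeq\Cb(S_d)\otimes_R\Cb(Z)\to\Omega^a\bigl(D\otimes_R\Cb(Z)\bigr),
\]
whose underlying map is the projection $\Cb(X)\to\Cb(X)/\theta^d$. Since
$d\ge1$, the space $X$ is the smash product of $\Gm$ with an
$(a-1)$--connected K\"unneth space. By Corollary \ref{cor:univ}, the morphism
factors through $\Cb(\Sigma^a\Omega^aX)$. A class in the kernel of $\sigma^a$
thus maps to zero in the cohomology of $\Cb(X)/\theta^d$, which means that it
is divisible by $\theta^d$.
\end{proof}

\section{Operations which do not vanish}\label{s:sharp}

\subsection{Detection of the coefficients}

Throughout this subsection, $p\ge q\ge0$ and
$\phi=\sum a_\omega\omega^*\in I_{p,q}$.

\begin{lem}\label{lem:regular}
If $e(\omega)\le p$, then $a_\omega=0$.
\end{lem}

\begin{proof}
Let $K$ be the constant presheaf on the classical space $K(\F,p)$. Then
$H^{*,*}(K)=\M\otimes\widetilde H^*(K(\F,p);\F)$, and realization is injective
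on this module. For the fundamental class $z\in H^{p,0}(K)$, Lemma
\ref{lem:real} gives
\[
0=\phi(\tau^qz)=\sum_\omega\tau^{q+w(\omega)}a_\omega\otimes\omega^*_\tp z .
\]
The classes $\omega^*_\tp z$ with $e(\omega)\le p$ are linearly independent and
the others are zero \cite{Kr}. Finally, $\M$ has no $\tau$--torsion.
\end{proof}

\begin{prop}\label{prop:lower}
If $e(\omega)>p$ and $d=q-h(\omega)$ is positive, then $\theta^d$ divides
$a_\omega$.
\end{prop}

\begin{proof}
Put $r=\sum_{i\ge1}r_i$ and $m=\sum_{i\ge1}\epsilon_i$, so that
$e(\omega)=2r+m+\epsilon_0$ and $q=d+r+m$. Let $T$ be the constant presheaf on
the Moore space $S^1\cup_\ell e^2$, with generator $z\in H^{1,0}(T)$. By Lemma
\ref{lem:real}, $\lambda(z)=z\otimes1\pm\beta z\otimes\tau_0$. Consider the
K\"unneth space
\[
Z=(B\Gm)^{\wedge r}\wedge(B\mu_\ell)^{\wedge m}\wedge T^{\wedge\epsilon_0}
\]
and the class $\zeta=x_1\cdots x_r\,y_1\cdots y_m\,z^{\epsilon_0}$ of bidegree
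$(e(\omega),r+m)$.

Expand $\lambda(\zeta)$ using \eqref{eq:coact} and make the following choice of
terms. For each $i\ge1$, take $x^{\ell^i}\otimes\xi_i$ in $r_i$ of the factors
$B\Gm$, and take $x^{\ell^i}\otimes\tau_i$ in $\epsilon_i$ of the factors
$B\mu_\ell$. If $\epsilon_0=1$, take $\beta z\otimes\tau_0$ in the last factor.
The product is $\pm b\otimes\omega$, where $b$ belongs to the monomial basis of
$H^{*,*}(Z)$. No other choice of terms produces $b$. Hence, in the cohomology
of $X=S_d\wedge Z$, the coefficient of the basis element $ub$ in $\phi(u\zeta)$
is $\pm a_\omega$.

The class $u\zeta$ has bidegree $(p+a,q)$, where
$a=\delta+d+e(\omega)-p>0$. The hypothesis $p\ge q$ gives
\[
a=\delta+r+\epsilon_0-(p-q)\le\delta+r+\epsilon_0 .
\]
The spaces $S^1$, $B\Gm$ and $T$ are connected, so $S^\delta\wedge Z$ is
$(a-1)$--connected. Now $\sigma^a(u\zeta)$ lies in $H^{p,q}(\Omega^aX)$ and is
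therefore killed by $\phi$. Thus $\phi(u\zeta)$ lies in the kernel of
$\sigma^a$, and it is divisible by $\theta^d$ by Theorem \ref{thm:desusp}. The
same is then true of its coefficient $a_\omega$.
\end{proof}

\subsection{The free unstable modules}

\begin{proof}[Proof of Theorem \ref{T2}]
For $p\ge q$ one has
$\tau^{v_{p,q}(\omega)}=\theta^{\max(0,q-h(\omega))}$. The result is then the
combination of Proposition \ref{prop:upper}, Lemma \ref{lem:regular} and
Proposition \ref{prop:lower}.

For $0\le p<q$, the isomorphism \eqref{eq:BL} shows that $\phi\in I_{p,q}$ if
and only if $\tau^{q-p}\phi\in I_{p,p}$. The result follows, because $\M$ has
no $\tau$--torsion and
\[
v_{p,q}(\omega)=\max\{0,\ v_{p,p}(\omega)-(q-p)\}.
\]
For $p<0$, the groups $H^{p,q}$ vanish, every monomial has excess greater than
$p$, and $v_{p,q}=0$.
\end{proof}

\begin{cor}\label{cor:free}
For $q\ge0$ there is an isomorphism of $\M$--modules
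\[
F(p,q)\cong\bigoplus_{e(\omega)\le p}\M\cdot\omega^*\iota\ \oplus
\bigoplus_{e(\omega)>p}\bigl(\M/\tau^{v_{p,q}(\omega)}\bigr)\cdot\omega^*\iota .
\]
\end{cor}

\begin{proof}[Proof of Corollary \ref{C3}]
Since $e(\omega)\le2h(\omega)+1$, the least value of $h$ on monomials of excess
greater than $p$ is $\lceil p/2\rceil$; it is attained by
$\tau_0\xi_1^{\lceil p/2\rceil}$. So the second sum in Corollary \ref{cor:free}
is non-zero exactly when
\[
\ell\min(p,q)-q>(\ell-1)\lceil p/2\rceil .
\]
For $q\le p$ this reads $q>\lceil p/2\rceil$, and for $q\ge p$ it reads
$q<p+(\ell-1)\lfloor p/2\rfloor$. In either case it forces $p\ge2$, and the
other inequality then holds as well. The last assertion follows because the
cohomology of a direct sum of Tate motives has no $\tau$--torsion.
\end{proof}

\part{Comodules}

\section{The coalgebra \texorpdfstring{$\cE$}{E}}\label{s:comod}

This section translates Theorem \ref{T2} into the language of comodules. As in
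\cite[Section 9]{P}, a bialgebra over $\M$ has a left and a right unit, which
differ in order to record the bidegrees of the coefficients.

\subsection{Two bialgebras}

Let $\cG=\cA_*[s^{\pm1},t]$. The left unit is the inclusion of $\M$, and the
right unit sends $a\in\M^{i,j}$ to $as^it^j$. The elements $s,t$ are grouplike,
and
\begin{equation}\label{eq:G}
\Delta\xi_n=\sum_i\xi_{n-i}^{\ell^i}(s^2t)^{\ell^i-1}\otimes\xi_i,\qquad
\Delta\tau_n=\tau_n\otimes1+\sum_i\xi_{n-i}^{\ell^i}\,s\,(s^2t)^{\ell^i-1}\otimes\tau_i .
\end{equation}
The summand $s^pt^q\cA_*$ is the $\M$--dual of the free $\cA$--module on a
generator of bidegree $(p,q)$, and \eqref{eq:G} is dual to the composition of
operations.

Write $M\hot\cG$ for the module of formal sums
$\sum z_{p,q,\omega}\otimes s^pt^q\omega$ which involve finitely many pairs
$(p,q)$. Comodules are bigraded, and the coaction is required to induce the
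given bigrading. By duality, a right $\cG$--comodule is the same as an
$\cA$--module, with coaction
\begin{equation}\label{eq:psi}
\psi(z)=\sum_\omega\pm\,\omega^*z\otimes s^pt^q\omega\qquad(z\in M^{p,q}).
\end{equation}

\begin{defn}
A basis element $g=s^pt^q\omega$ of $\cG$ is \emph{regular} if $e(\omega)\le p$
and \emph{polar} otherwise. For polar $g$, put $v(g)=v_{p,q}(\omega)$. Let
$\cB\subset\cG$ be the span of the regular elements.
\end{defn}

The module $\cB$ is the subalgebra generated by $s$, $t$, the $s\tau_n$ and the
$s^2\xi_n$. It is a sub-bialgebra, since \eqref{eq:G} gives
\begin{equation}\label{eq:B}
\begin{aligned}
\Delta(s^2\xi_n)&=\sum_i(s^2\xi_{n-i})^{\ell^i}t^{\ell^i-1}\otimes s^2\xi_i,\\
\Delta(s\tau_n)&=s\tau_n\otimes s+\sum_i(s^2\xi_{n-i})^{\ell^i}t^{\ell^i-1}\otimes s\tau_i .
\end{aligned}
\end{equation}
The $\cB$--comodules are the $\cA$--modules which satisfy the classical excess
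condition.

\begin{rem}
The bialgebra $\cD$ of \cite[Section 9]{P} maps to $\cB$: its generators
$t,u,\xi_n,\tau_n$ are sent to $t,\ st,\ s^2t\xi_n,\ st\tau_n$. Thus $\Sq^3$
vanishes in bidegree $(2,2)$ on every object of the category proposed there,
whereas it does not vanish in motivic cohomology.
\end{rem}

\subsection{The differential}

\begin{defn}
Let $\cN$ be the free $\M$--module on symbols $[g]$, for $g$ polar. Let $\cE$ be
the complex
\[
\cE^0=\cG\xrightarrow{\ \partial\ }\cN=\cE^1,\qquad
\partial g=\begin{cases}0&g\text{ regular},\\
\tau^{v(g)}[g]&g\text{ polar}.\end{cases}
\]
\end{defn}

\begin{lem}\label{lem:dg}
The coproduct of $\cG$ extends to a differential graded coalgebra structure on
$\cE$.
\end{lem}

\begin{proof}
By Theorem \ref{T2}, $I_{p,q}$ is free over $\M$ on the elements
$\tau^{v(g)}\omega^*$, for polar $g=s^pt^q\omega$. Taking the $[g]$ to be the
dual basis identifies $\partial$ with the dual of the inclusions
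$I_{p,q}\subset\cA$.

Regard the operations as the morphisms of a linear category whose objects are
the bidegrees. The $I_{p,q}$ form a two-sided ideal in it. The inclusion of an
ideal, placed in degrees $-1$ and $0$, is a differential graded category.
Composition of the chosen basis elements has coefficients in $\F[\tau]$, and
there are finitely many monomials with given $|\omega|$. Composition therefore
dualizes to the required coproduct.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
An $\cE$--comodule concentrated in differential degree zero is a
$\cG$--comodule whose coaction $M\to M\hot\cE$ is a chain map, that is, which
satisfies $(1\otimes\partial)\psi=0$. By \eqref{eq:psi}, for $z\in M^{p,q}$,
\[
(1\otimes\partial)\psi(z)
=\sum_{e(\omega)>p}\pm\,\tau^{v_{p,q}(\omega)}\omega^*z\otimes[s^pt^q\omega].
\]
By Theorem \ref{T2}, this vanishes exactly when $I_{p,q}z=0$. This proves the
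equivalence. Since $\M$ has no $\tau$--torsion,
\[
H^0(\cE)=\cB,\qquad H^1(\cE)=\bigoplus_{g\ \mathrm{polar}}\M/\tau^{v(g)},
\]
and the second module is non-zero because $v(s^2t^2\tau_0\xi_1)=\ell-1$.

Suppose that $k$ is algebraically closed, so that $\M=\F[\tau]$. For odd $\ell$,
setting $\tau=t=1$ in \eqref{eq:B} gives the formulas defining
$\widetilde{\cA}^*$, with $s$ in the role of the generator $u$ of \cite{P}. For
$\ell=2$ it gives the bialgebra of \cite{BiJ}, on the generators $s$ and
$s\tau_n$.

By Theorem \ref{T2}, the exact functor
$M\mapsto\operatorname{colim}_qM^{*,q}$, with the colimit taken along $\tau$,
sends $\cU_k$ to $\cU$. Its kernel consists of the $\tau$--power torsion
modules. It has the right adjoint $N\mapsto N[\tau]$, on which $\omega^*$ acts
as $\tau^{w(\omega)}\omega^*_\tp$, and the counit is an isomorphism. The functor
therefore identifies $\cU$ with the quotient of $\cU_k$ by this kernel.
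\end{proof}

\section{Further properties}\label{s:further}

\subsection{Tensor products}

The action of $\cA$ on $M\otimes_\M M'$ is given by the Cartan formula
\begin{equation}\label{eq:Cartan}
\omega^*(z\otimes z')=\sum\pm\,\tau^j\,\nu^*z\otimes\nu'^*z',
\end{equation}
where the sum is over the pairs of monomials with $\nu\nu'=\pm\tau^j\omega$.
Here $j=0$ for odd $\ell$. In all cases,
\[
e(\omega)=e(\nu)+e(\nu'),\qquad h(\omega)\le h(\nu)+h(\nu')+j .
\]

\begin{proof}[Proof of Proposition \ref{P4}]
The class $\iota\otimes\iota'\in F(2,2)\otimes_\M F(2,0)$ has bidegree $(4,2)$,
and $(\tau_0\xi_1^2)^*\in I_{4,2}$ by Theorem \ref{T2}. By \eqref{eq:Cartan},
the value of this operation on $\iota\otimes\iota'$ has the component
$\pm(\tau_0\xi_1)^*\iota\otimes\xi_1^*\iota'$. By Corollary \ref{cor:free},
this component generates a direct summand $\M/\theta$. So the tensor product is
not unstable. The second assertion follows, since corestriction along a
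morphism of bialgebras preserves tensor products.
\end{proof}

Call $M\in\cU_k$ \emph{geometric} if $M^{p,q}=0$ for $p>2q$ and $M$ is
generated over $\F[\tau]$ by its elements with $p\ge q$. The cohomology of a
smooth scheme vanishes for $p>2q$, and so is geometric by \eqref{eq:BL}.

\begin{prop}\label{prop:tensor}
The tensor product of two geometric unstable modules is a geometric unstable
module.
\end{prop}

\begin{proof}
Only instability needs proof. As the $I_{p,q}$ form an ideal, it suffices to
treat $z\otimes z'$ with $z\in M^{p,q}$, $z'\in M'^{\,p',q'}$, $p\ge q$ and
$p'\ge q'$.

First, $\nu^*z\ne0$ implies $h(\nu)\le q$, and similarly for $z'$. If
$e(\nu)>p$, this follows from Theorem \ref{T2}. If $e(\nu)\le p$, let $n$ be the
number of factors $\tau_i$ in $\nu$. Then $n=|\nu|-2w(\nu)\le2q-p$, so that
$2h(\nu)\le e(\nu)+n\le2q$.

Now let $e(\omega)>p+p'$ and multiply \eqref{eq:Cartan} by
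$\theta^{\max(0,q+q'-h(\omega))}$. Consider a term with $\nu^*z$ and $\nu'^*z'$
non-zero. It carries a power of $\theta$ with exponent at least
\[
\bigl(q-h(\nu)\bigr)+\bigl(q'-h(\nu')\bigr),
\]
and both summands are non-negative. Since $e(\nu)>p$ or $e(\nu')>p'$, the term
vanishes.
\end{proof}

\subsection{Other fields}\label{ss:fields}

In this subsection $k$ is any field of characteristic different from $\ell$.
Theorem \ref{T2} shows that Voevodsky's vanishing criterion is sharp in the
range $q\le p\le2q$.

\begin{cor}
For $0\le q\le p\le2q$, the operation $P^n$ vanishes on $H^{p,q}$ of all spaces
over $k$ if and only if $n\ge q$ and $n>p-q$.
\end{cor}

\begin{proof}
Sufficiency is \cite[Lemma 9.9]{V1}. A space over $k(\mu_{\ell^2})$ can be
regarded as a space over $k$, with the same cohomology and operations. So if
$P^n$ vanishes over $k$, Theorem \ref{T2} gives $n\ge q$ and $2n>p$. Finally,
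$p/2\ge p-q$.
\end{proof}

\begin{rem}
Suppose that $k$ contains $\mu_\ell$ but not $\mu_{\ell^2}$. Then
$\beta\tau\ne0$. Since $H^{0,1}=\tau H^{0,0}$, the operation $a\beta$ lies in
$I_{0,1}$ if and only if $a\cdot\beta\tau=0$. Thus, among fields containing
$\mu_\ell$, the hypothesis of Theorem \ref{T2} is necessary. Any formula for
the remaining fields must involve the annihilator of $\beta\tau$ in $\M$.
\end{rem}

\part{Appendix}
\appendix

\section{Loop spaces}

The loop spaces used in Section \ref{s:desusp} need not be connected, so the
usual convergence criterion for the Eilenberg--Moore spectral sequence does not
apply. Weights are used in place of connectivity.

\subsection{Effective spaces}

Let $\mathsf D$ be the $\infty$--category of presheaves of complexes of
$\F$--vector spaces on smooth $k$--schemes, with the sectionwise tensor
product. Let $\mathsf D_n$ be the localizing subcategory generated by the
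reduced chains on the spaces $U_+\wedge\Gm^{\wedge n}$, for $U$ smooth. Then
$\mathsf D_0=\mathsf D$ and
$\mathsf D_n\otimes\mathsf D_m\subset\mathsf D_{n+m}$.

A space is called \emph{$n$--effective} if its reduced chains lie in
$\mathsf D_n$. The cohomology of such a space vanishes in weights less than
$n$, since this holds for the generators.

\begin{lem}\label{lem:eff}
If $j\ge1$ and $Y$ is $(j-1)$--connected, then $\Omega^j(\Gm\wedge Y)$ is
$1$--effective.
\end{lem}

\begin{proof}
On pointed $(j-1)$--connected $\infty$--groupoids, $\Omega^j$ is conservative
and preserves sifted colimits \cite[Corollary 5.2.6.18]{HA}. Hence $Y$ is the
realization of its monadic resolution by $j$--fold suspensions, and
$\Omega^j(\Gm\wedge-)$ preserves this realization. It therefore suffices to
show that $\Omega^j\Sigma^jV$ is $1$--effective whenever $V$ is.

As a functor of a pointed $\infty$--groupoid, $\Omega^j\Sigma^j$ preserves
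sifted colimits. It is thus left Kan extended from finite pointed sets, and so
is a colimit of functors of the form $V\mapsto V^n$. In the symmetric monoidal
quotient $\mathsf D/\mathsf D_1$, the map $V\to*$ induces an equivalence on
chains. The same then holds for each $V^n\to*$, and hence for
$\Omega^j\Sigma^jV\to\Omega^j\Sigma^j(*)=*$.
\end{proof}

\subsection{The Eilenberg--Moore theorem}

\begin{prop}\label{prop:EM}
Let $X$ be a connected K\"unneth space such that $G=\Omega X$ is
$1$--effective. Then $G$ is K\"unneth and the natural map
$R\otimes_{C(X)}R\to C(G)$ is an equivalence.
\end{prop}

\begin{proof}
Identify $X$ with the classifying space of the group $G$. For a pointed
$G$--space $F$, let $F_{hG}$ denote its pointed homotopy orbits. Then
$\Cb(F_{hG})$ is a $C(X)$--module, and restriction to the fibre gives a natural
map
\[
\kappa_F\colon\Cb(F_{hG})\otimes_{C(X)}R\to\Cb(F).
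\]
Both sides take cofibre sequences to fibre sequences. If $G$ acts trivially,
then $F_{hG}=F\wedge X_+$, and $\kappa_F$ is an equivalence because $X$ is
K\"unneth. If $F$ is $n$--effective, then so is $F_{hG}$, and both sides vanish
in weights less than $n$.

The map $F\to F_{hG}$ is equivariant for the trivial action on the target. Let
$F'$ be its cofibre. The cones of $\kappa_F$ and $\kappa_{F'}$ agree up to a
shift. The skeleta of the bar construction filter $F'$ with quotients
$\Sigma^jG^{\wedge j}\wedge F$, for $j\ge1$. So $F'$ is $(n+1)$--effective
whenever $F$ is $n$--effective. On iterating, the cone of $\kappa_F$ vanishes
in every weight. Thus $\kappa_F$ is always an equivalence.

For $F=G_+\wedge Y$ this gives
\[
\Cb(Y)\otimes_R\bigl(R\otimes_{C(X)}R\bigr)\simeq\Cb(G_+\wedge Y).
\]
The case $Y=S^0$ is the second assertion, and the general case then gives the
first.
\end{proof}

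\begin{cor}\label{cor:univ}
Let $a\ge1$, let $Y$ be an $(a-1)$--connected K\"unneth space and put
$X=\Gm\wedge Y$. Every morphism of algebras $\Cb(X)\to\Omega^aD$ factors
through $\Cb(X)\to\Cb(\Sigma^a\Omega^aX)$.
\end{cor}

\begin{proof}
The functor $\Cb$ takes colimits to limits, so
$\Cb(\Sigma^a\Omega^aX)=\Omega^a\Cb(\Omega^aX)$. The left adjoint of $\Omega$
on augmented algebras is $B\mapsto R\otimes_BR$. For $0\le j<a$, the space
$\Omega^jX$ is connected, and $\Omega^{j+1}X$ is $1$--effective by Lemma
\ref{lem:eff}. Proposition \ref{prop:EM} therefore applies successively to
$X,\Omega X,\dots,\Omega^{a-1}X$. It identifies
$\Cb(X)\to\Omega^a\Cb(\Omega^aX)$ with the unit of the adjunction for
$\Omega^a$, which has the stated property.
\end{proof}

\end{document}
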